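# A short proof of the minimum volume theorem for subspace trades

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov proved that the minimum cardinality of a subspace bitrade of type $T_q(t,k,v)$ is $\prod_{i=0}^t(1+q^i)$. We give a short, self-contained proof. A polynomial attached to the bitrade has the roots $1,q,q^2,\dots$, and its value at $-1$ gives both the lower bound and the size of the extremal example. As a by-product, we show that for $t\ge1$ the blocks of a minimum bitrade share a subspace of dimension $k-t-1$. Together with a theorem of Cho, this proves Krotov's conjecture that the minimum bitrade is unique.

## 1. Introduction

Let $V$ be a $v$-dimensional vector space over $\mathbb F_q$. A *bitrade of type $T_q(t,k,v)$* is a pair $(\mathcal T_0,\mathcal T_1)$ of disjoint nonempty multisets of $k$-dimensional subspaces of $V$ such that every $t$-dimensional subspace lies in equally many members of $\mathcal T_0$ and of $\mathcal T_1$. Its *cardinality* is $|\mathcal T_0|+|\mathcal T_1|$, counted with multiplicity.

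**Theorem 1** (Krotov [8]). *For every prime power $q$ and all $0\le t<k<v-t$, the minimum cardinality of a bitrade of type $T_q(t,k,v)$ is*
$$\prod_{i=0}^{t}(1+q^i)=\sum_{j=0}^{t+1}q^{j(j-1)/2}{t+1\brack j}_q .$$

### Previous work

The analogue for sets is due to Frankl and Pach [3] and Hwang [5]. For subspaces, Cho [2] settled the case $k=t+1$ within a theory of null designs on ranked posets. Cho [1] also proved that the minimum bitrade is unique in that case. Krotov, Mogilnykh and Potapov [10] obtained the minimum for $k=t+1$ again using distance-regular graphs. The extremal example comes from a hyperbolic quadric. It is due to James [6], and its extension to $k>t+1$ is mentioned in [1].

The proof in [8] is the only proof of the full theorem that I have found in the literature, and the later papers [9, 11] refer to it. It uses the eigenspace decomposition of the Grassmann graph, completely regular sets, and a recurrence for the weight distributions of eigenfunctions. It also needs the distance distribution of the extremal example, which is taken from [10] and rederived in an appendix by enumerating echelon matrices.

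### What is new

The contribution is the proof of Theorem 1 in Section 2. It replaces all of these tools by one polynomial identity, proved by counting tuples of vectors. The same identity gives the lower bound and counts the extremal example, so no enumeration is needed. The proof treats all parameters at once, allows repeated blocks, and uses only elementary linear algebra.

One could also adapt the method of [3] through Möbius inversion on the subspace lattice. That route needs the inversion formula, the Möbius function of the lattice, the number of subspaces of each dimension, and the $q$-binomial theorem to sum the result. Here the product appears directly, as a polynomial factored by its roots.

Section 3 is not needed for Theorem 1. It uses the same identity to prove the uniqueness conjecture of [8, Section 4], previously established for $k=t+1$ in [1] and for $t=1$ in [8].

Two ideas are borrowed. Testing against a minimal unbalanced subspace follows Frankl and Pach [3], and also underlies the induction in [8]. Proving a polynomial identity by counting tuples of vectors at $x=q^i$ is a classical device; see Goldman and Rota [4]. The coefficients of our polynomial are signed intersection numbers (compare [7]), and correspond to the weight distribution in [8].

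## 2. Proof of Theorem 1

For an integer-valued function $f$ on the $k$-subspaces of $V$, and any subspace $X$, put
$$\hat f(X)=\sum_{Y\supseteq X}f(Y),\qquad \|f\|=\sum_Y|f(Y)|.$$
The *blocks* of $f$ are the subspaces $Y$ with $f(Y)\neq0$. Call $f$ a *$t$-trade* if $f\ne0$ and $\hat f$ vanishes on all $t$-subspaces. A $t$-trade satisfies
$$\hat f(X)=0\quad\text{whenever }\dim X\le t. \tag{1}$$
Indeed, the sum of $\hat f$ over the $t$-subspaces containing $X$ is $c\,\hat f(X)$, where $c>0$ is the number of $t$-subspaces between $X$ and any given $k$-subspace containing $X$.

Taking $X=0$ shows that a $t$-trade takes both signs. So bitrades correspond exactly to $t$-trades: $f(Y)$ is the multiplicity of $Y$ in $\mathcal T_0$ minus its multiplicity in $\mathcal T_1$, and the cardinality is $\|f\|$. Write
$$n=t+1,\qquad N_d=\prod_{i=0}^{d-1}(1+q^i).$$
We must show that the least possible value of $\|f\|$ is $N_n$.

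### 2.1. The identity

**Lemma.** *Let $f$ be any integer-valued function on the $k$-subspaces. Let $Z$ be a $d$-dimensional subspace such that $\hat f$ vanishes on all proper subspaces of $Z$. Then*
$$\sum_Y f(Y)\,x^{\dim(Y\cap Z)}=\hat f(Z)\prod_{i=0}^{d-1}(x-q^i).$$

*Proof.* Both sides have degree at most $d$, and in both the coefficient of $x^d$ is $\hat f(Z)$. So it suffices to show that the left side vanishes at $x=q^i$ for $0\le i<d$. Its value there is
$$\sum_Y f(Y)\,|Y\cap Z|^i=\sum_{(z_1,\dots,z_i)\in Z^i}\hat f(\langle z_1,\dots,z_i\rangle)=0,$$
because fewer than $d$ vectors span a proper subspace of $Z$. ∎

Setting $x=-1$ and multiplying by $(-1)^d$ gives
$$\sum_Y(-1)^{d-\dim(Y\cap Z)}f(Y)=\hat f(Z)\,N_d. \tag{2}$$

### 2.2. The lower bound

Let $f$ be a $t$-trade. Since $\hat f(Y)=f(Y)\neq0$ for any block $Y$, we can choose a subspace $Z$ of least dimension $d$ with $\hat f(Z)\ne0$. By (1), $d\ge n$. As $\hat f(Z)$ is a nonzero integer, (2) gives
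$$\|f\|\ \ge\ |\hat f(Z)|\,N_d\ \ge\ N_n. \tag{3}$$

### 2.3. The bound is attained

**The case $k=n$.** On $W=\mathbb F_q^n\times\mathbb F_q^n$ consider the quadratic form $Q(x,y)=\sum_i x_iy_i$. The symmetric bilinear form $B(u,w)=Q(u+w)-Q(u)-Q(w)$ is nondegenerate in every characteristic, and $\perp$ refers to it. Call a subspace *singular* if $Q$ vanishes on it. A singular subspace $X$ satisfies $X\subseteq X^\perp$. In particular, the singular subspace $Z=\mathbb F_q^n\times0$ satisfies $Z=Z^\perp$.

For an $n$-subspace $Y$ of $W$, define
$$f(Y)=\begin{cases}(-1)^{n-\dim(Y\cap Z)}&\text{if $Y$ is singular,}\\ 0&\text{otherwise.}\end{cases}$$

We check that $\hat f(X)=0$ for every $t$-subspace $X$. We may assume that $X$ is singular, since otherwise it lies in no block. The space $X^\perp\cap Z=(X+Z)^\perp$ has dimension $\dim(X\cap Z)+1$, so
$$X^\perp\cap Z=(X\cap Z)\oplus\langle z\rangle\quad\text{for some }z\notin X. \tag{4}$$
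As $z\notin X=(X^\perp)^\perp$, some $w\in X^\perp$ has $B(z,w)=1$. Replacing $w$ by $w-Q(w)z$, we may also assume $Q(w)=0$. Now $\dim X^\perp=t+2$, and $w\notin X+\langle z\rangle$ because the latter space is orthogonal to $z$. Hence
$$X^\perp=X\oplus\langle z\rangle\oplus\langle w\rangle,\qquad Q(u+az+bw)=ab\quad(u\in X,\ a,b\in\mathbb F_q).$$
Every block containing $X$ lies in $X^\perp$. So there are exactly two such blocks, $X+\langle z\rangle$ and $X+\langle w\rangle$. Only the first contains $z$, so by (4) they meet $Z$ in $(X\cap Z)\oplus\langle z\rangle$ and $X\cap Z$, respectively. Their signs are therefore opposite, and $\hat f(X)=0$.

Thus $f$ is a $t$-trade, and by (1) the Lemma applies to $Z$. Each block contributes $1$ to the left side of (2), and $\hat f(Z)=f(Z)=1$. Hence $\|f\|=N_n$.

**General $k$ and $v$.** Since $v\ge k+n$, we may regard $W\oplus R$ as a subspace of $V$, where $\dim R=k-n$. Replace each block $Y$ above by $Y\oplus R$, keeping its sign. A $t$-subspace $X\not\subseteq W\oplus R$ lies in no new block. A $t$-subspace $X\subseteq W\oplus R$ lies in $Y\oplus R$ exactly when its projection $X'$ to $W$ lies in $Y$, and $\hat f(X')=0$ by (1). So we obtain a bitrade of type $T_q(t,k,v)$ and cardinality $N_n$, without repeated blocks.

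### 2.4. The two forms of the answer

It remains only to note the standard identity in the statement. Put $S_m=\sum_j q^{j(j-1)/2}{m\brack j}_q$. The $q$-Pascal rule ${m+1\brack j}_q={m\brack j}_q+q^{m+1-j}{m\brack j-1}_q$ gives $S_{m+1}=(1+q^m)S_m$. Since $S_0=1$, we have $S_n=N_n$. This completes the proof of Theorem 1. ∎

## 3. A by-product: uniqueness

**Theorem 2.** *Let $1\le t<k<v-t$. All blocks of a minimum bitrade of type $T_q(t,k,v)$ contain a common subspace of dimension $k-t-1$.*

The hypothesis $t\ge1$ is needed, since any two distinct $k$-subspaces form a minimum bitrade with $t=0$. We use the following well-known fact.

**Covering fact.** *If a $k$-dimensional space $A$ over $\mathbb F_q$ is the union of $q+1$ proper subspaces $U_0,\dots,U_q$, then each $U_i$ is a hyperplane, and $U_i\cap U_j\subseteq U_l$ for all distinct $i,j,l$.*

*Proof.* Fix $l$ and a hyperplane $U\supseteq U_l$. The $(q-1)q^{k-1}$ vectors of $A\setminus U$ are covered by the $q$ sets $U_i\setminus U$ with $i\ne l$. Each of these has size $0$ or $(q-1)q^{\dim U_i-1}\le(q-1)q^{k-2}$. So these sets are pairwise disjoint, and $\dim U_i=k-1$ for $i\neq l$. As $l$ was arbitrary, all the $U_i$ are hyperplanes. Hence $U=U_l$, and disjointness gives $U_i\cap U_j\subseteq U_l$. ∎

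*Proof of Theorem 2.* Let $f$ be a $t$-trade with $\|f\|=N_n$, and choose $Z$ as in Section 2.2. Equality in (3) forces $\dim Z=n$ and $\hat f(Z)=\pm1$, and all nonzero terms on the left of (2) have the same sign. Replacing $f$ by $-f$ if necessary, we have $\hat f(Z)=1$ and
$$\operatorname{sign}f(Y)=(-1)^{n-\dim(Y\cap Z)}\quad\text{for every block }Y. \tag{5}$$

*Step 1: the blocks near $Z$.* The blocks containing $Z$ are positive and their values sum to $1$. So there is exactly one, say $A$. Let $H$ be a hyperplane of $Z$. The blocks other than $A$ that contain $H$ meet $Z$ exactly in $H$, so they are negative. Since $\hat f(H)=0$, there is exactly one, say $A_H$.

*Step 2: a covering of $A$.* Let $X$ have codimension $2$ in $Z$, and let $H_0,\dots,H_q$ be the hyperplanes of $Z$ containing $X$. By (5), the negative blocks containing $X$ are exactly the $A_{H_i}$. For $a\in A$, the space $X+\langle a\rangle$ has dimension at most $t$ and lies in the positive block $A$. By (1), it also lies in a negative block.

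Thus the $q+1$ proper subspaces $A\cap A_{H_i}$ cover $A$. By the covering fact, each is a hyperplane of $A$, and the intersection of any two lies in all the others.

*Step 3: the common subspace.* Choose a basis $\varphi_1,\dots,\varphi_n$ of the dual space $Z^*$, and put
$$R=A\cap A_{\ker\varphi_1}\cap\dots\cap A_{\ker\varphi_n}.$$
This is an intersection of $n$ hyperplanes of $A$, and $R\cap Z=0$. So $\dim R=k-n$.

By Step 2, if $R$ lies in $A_{\ker\varphi}$ and $A_{\ker\psi}$ for independent $\varphi,\psi\in Z^*$, then it lies in $A_{\ker\chi}$ for every nonzero $\chi\in\langle\varphi,\psi\rangle$. Since the $\varphi_i$ span $Z^*$, it follows that $R$ lies in every $A_H$.

*Step 4: every block contains $R$.* Fix $r\in R$. Let $g(Y)=f(Y)$ if $r\notin Y$, and $g(Y)=0$ otherwise. Then
$$\hat g(X)=\hat f(X)-\hat f(X+\langle r\rangle),$$
which vanishes for $\dim X\le t-1$ by (1). If $X\subseteq Z$ has dimension $t$ or $t+1$, then every block of $f$ containing $X$ is $A$ or some $A_H$, and so contains $r$. Hence $\hat g(X)=0$ in this case too.

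So $\hat g$ vanishes on all subspaces of $Z$, including $Z$ itself. Apply (2) to $g$. By (5) the left side is $\|g\|$, and the right side is $0$. Thus $g=0$, and every block of $f$ contains $r$. ∎

The final statement uses one external result, Cho's uniqueness theorem ([1]; see also [8, Sections 1 and 4]): *for $v\ge2t+2$, a bitrade of type $T_q(t,t+1,v)$ and cardinality $N_{t+1}$ is unique up to isomorphism.*

**Corollary.** *For $1\le t<k<v-t$, the bitrade of Section 2.3 is, up to isomorphism, the only minimum bitrade of type $T_q(t,k,v)$.*

*Proof.* Given a minimum bitrade, take $R$ from Theorem 2. Every $t$-subspace of $V/R$ is the image of a $t$-subspace $X$ of $V$, and it lies in $Y/R$ exactly when $X\subseteq Y$. So the quotients $Y/R$ of the blocks form a bitrade of type $T_q(t,t+1,v-k+t+1)$ and cardinality $N_{t+1}$.

If a second minimum bitrade has common subspace $R'$, Cho's theorem gives an isomorphism $V/R\to V/R'$ matching the two quotient bitrades. It lifts to an automorphism of $V$ taking $R$ to $R'$, which matches the original bitrades. ∎

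Cho's conjecture that every $t$-trade has at least $N_{t+1}$ *distinct* blocks (see [1, 9]) is stronger than Theorem 1 and is not claimed here.
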